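\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{exa}[dfn]{Example}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\area}{{\rm area}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Alexandrov's Curvature Problem for Convex Bodies in the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $o$ be a point of the sphere $\S^{n+1}$, $n\geq 1$. We prove that a convex body that contains $o$ in its interior and lies in the open hemisphere centered at $o$ is determined by its Gauss curvature measure. No regularity or symmetry is assumed, and the statement fails in every ball of radius greater than $\pi/2$. This is the spherical counterpart of the uniqueness theorems of Alexandrov and of Bertrand and Castillon. We also prove an existence theorem, which in the centrally symmetric case gives necessary and sufficient conditions.
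\end{abstract}

\section{Introduction}

\subsection{Prescribing curvature of convex bodies}

Place an observer inside a convex body, and record how much curvature is seen in each set of directions. Alexandrov's problem asks: \emph{does this record determine the body, and which records occur?}

Let $S$ be the unit sphere of $\R^{n+1}$, $n \geq 1$, and let $|\omega|$ be the $n$-dimensional measure of $\omega\subset S$. Take a convex body in $\R^{n+1}$ with the origin in its interior. Its \emph{curvature measure} assigns to a Borel set $\omega\subset S$ the measure of the set of outer unit normals at the boundary points seen in the directions from $\omega$. For a polytope this is the sum of the exterior angles at the vertices, each placed at the direction of its vertex.

Call $\omega\subset S$ \emph{convex} if it is cut out by a closed convex cone other than $\{0\}$ and $\R^{n+1}$, and put $\omega^*=\{\xi\in S:\la\xi,\theta\ra\leq 0\text{ for all }\theta\in\omega\}$. The Euclidean problem was solved by Alexandrov~\cite{Ale}.

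\begin{thm}\label{alex}
A Borel measure $\mu$ on $S$ is the curvature measure of a convex body in $\R^{n+1}$ if and only if $\mu(S)=|S|$ and
\begin{equation}\label{cond}
\mu(S\setminus\omega)>|\omega^*|\quad\text{for every convex }\omega\subset S.
\end{equation}
The body is unique up to dilation.
\end{thm}

Proofs by optimal transport were found by Oliker~\cite{Oli} and Bertrand~\cite{Ber}. For later developments in Euclidean space see~\cite{BLYZZ, Sem} and the survey~\cite{HYZ}.

The problem makes sense in each space form. In hyperbolic space, where the normals are points of de Sitter space, it was solved by Bertrand and Castillon~\cite{BC}.

\begin{thm}\label{bc}
A finite Borel measure $\mu$ on $S$ is the curvature measure of a convex body in $\mathbb H^{n+1}$ if and only if $\mu(S)>|S|$, condition~(\ref{cond}) holds, and every atom of $\mu$ is smaller than $|S|/2$. The body is unique.
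\end{thm}

The remaining space form is the sphere, and its difficulty is visible already on balls. The curvature measure of a ball of radius $\rho$ around the observer has density $\cosh^n\rho$ in hyperbolic space, $1$ in Euclidean space and $\cos^n\rho$ in the sphere. So in the sphere a larger body has less curvature. This is the wrong sign for the maximum principle, and the functional of the problem is neither convex nor concave.

There are existence theorems for smooth hypersurfaces of the sphere whose curvature is a given function of the point or of the normal, see~\cite{LO, GLW}. For the curvature measure, however, we know of no spherical version of the uniqueness statements above, even for polytopes or for centrally symmetric bodies. The purpose of this paper is to prove one.

\subsection{Convex bodies in the sphere}

Fix $o\in\S^{n+1}\subset\R^{n+2}$ and identify $o^\perp$ with $\R^{n+1}$, so that $S$ is the sphere of directions at $o$. A \emph{convex body around $o$} is a closed convex set $P\subset\S^{n+1}$ that lies in some open hemisphere and has $o$ as an interior point. Its boundary consists of the points
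$$p(\theta)=\cos\rho(\theta)\,o+\sin\rho(\theta)\,\theta,\qquad \theta\in S,\quad 0<\rho(\theta)<\pi.$$
By $\S^{n+1}_+$ we denote the open hemisphere centered at $o$.

\begin{dfn}
The \emph{curvature measure} of $P$ assigns to a Borel set $\omega\subset S$ the $n$-dimensional Hausdorff measure of the subset of $\S^{n+1}$ formed by the outer unit normals to $P$ at the points $p(\theta)$, $\theta\in\omega$.
\end{dfn}

If $\partial P$ is smooth, this is the integral of the Gauss--Kronecker curvature over $p(\omega)$. Our main result is the following.

\begin{thm}\label{main}
Let $P, P'\subset\S^{n+1}_+$ be convex bodies around $o$ with the same curvature measure. Then $P=P'$.
\end{thm}

Polar duality turns it into a spherical form of Minkowski's uniqueness theorem.

\begin{crl}
A convex polytope in $\S^{n+1}_+$ with $o$ in its interior is determined by the directions of the perpendiculars from $o$ to the hyperplanes of its facets, together with the areas of these facets.
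\end{crl}

Every curvature measure has total mass less than $|S|$ and is not concentrated on a great subsphere, see Section~\ref{polar}. In the other direction we prove

\begin{thm}\label{exist}
Let $\mu$ be a Borel measure on $S$ with $\mu(S)<|S|$.

(a) If $\mu$ satisfies~(\ref{cond}), then it is the curvature measure of a convex body around $o$.

(b) Suppose that $\mu$ is not concentrated on a great subsphere and is invariant under a group $G\subset O(n+1)$ that fixes no non-zero vector. Then $\mu$ is the curvature measure of a $G$-invariant convex body around $o$ contained in $\S^{n+1}_+$.
\end{thm}

For $G=\{\pm{\rm Id}\}$ the two theorems solve the symmetric problem completely: \emph{the curvature measure is a bijection between the convex bodies symmetric about $o$ and the even measures of mass less than $|S|$ that are not concentrated on a great subsphere.} Without symmetry we obtain

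\begin{crl}\label{near}
Let $\mu$ satisfy the conditions of Theorem~\ref{alex}. For every $\lambda<1$ sufficiently close to $1$, exactly one convex body around $o$ in $\S^{n+1}_+$ has curvature measure $\lambda\mu$.
\end{crl}

In approaching Theorem~\ref{main} through an indefinite Hessian we follow the work of Izmestiev, Prosanov and Wu~\cite{IPW} on discrete conformality of spherical cone-metrics. There too the curvature is the gradient of a functional that is concave in the Euclidean and hyperbolic cases and fails to be so in the spherical one. Their computation, which ours resembles, reads the spherical data in hyperbolic space and rewrites the Hessian as a sum of local quadratic forms of signature $(+,-,\ldots,-)$. For the variations that matter, each form is evaluated orthogonally to a positive vector, so all the terms have one sign.

We put a hyperbolic metric on the hemisphere containing the polar body of $P$. The curvature measure becomes the gradient of a weighted hyperbolic volume, and the assumption $P\subset\S^{n+1}_+$ makes the polar body convex also in the hyperbolic sense. Up to a boundary term of favorable sign, the Hessian is the integral of the form $(\tr B)^2-|B|^2$, where $B$ is the strain of a vector field. This form has signature $(+,-,\ldots,-)$. If the variation preserves the spherical volume of the polar body, we can arrange that $\tr B=0$ at every point.

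This computation is a relative of the weighted Reilly formula of Qiu and Xia~\cite{QX}, which Xia~\cite{Xia} used to prove a Minkowski-type inequality in the hemisphere. Bounding a second variation by means of a Neumann problem is the method of Kolesnikov and Milman~\cite{KM}. For smooth strictly convex bodies the sign of the Hessian can be obtained from these tools. We need a strict inequality that is uniform over approximations of arbitrary bodies.

In~\cite{IPW} infinitesimal rigidity is promoted to uniqueness by a covering argument. We cannot follow this step, because a body may reach the boundary of $\S^{n+1}_+$ without any degeneration of its curvature measure. Instead, we place two hypothetical solutions at opposite corners of a square of bodies. The gradient of the functional turns out to point outwards along the whole boundary of the square. This produces a local minimum, which the signature of the Hessian forbids.

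For Theorem~\ref{exist} we minimize the functional in its one convex direction and maximize it in the others. The same reduction was proposed for spherical circle patterns by Bobenko, Hoffmann and Springborn~\cite{BHS}.

The radius $\pi/2$ in Theorem~\ref{main} cannot be increased, even for only one of the two bodies.

\begin{exa}
Take $e\in S$ and the vertices $v_1,\ldots,v_{n+1}$ of a regular simplex inscribed in $S\cap e^\perp$. Let $P$ be the spherical simplex with the vertices $(o-e)/\sqrt2$ and $(e+v_i)/\sqrt2$. It contains $o$ in its interior. Let $P_\varepsilon$ be its image under the rotation in the plane of $o$ and $e$ that sends $e$ to $\cos\varepsilon\, e+\sin\varepsilon\, o$. The vertices of $P_\varepsilon$ are seen from $o$ in the directions of $-e$ and $\cos\varepsilon\,e+v_i$, which are even in $\varepsilon$. Hence $P_\varepsilon$ and $P_{-\varepsilon}$ have the same curvature measure. For small $\varepsilon>0$ they are distinct, the first lies in $\S^{n+1}_+$, and the second lies within distance $\pi/2+\varepsilon$ of $o$.
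\end{exa}

On existence our results are not complete. We do not describe all non-symmetric curvature measures, and we do not claim that the body in Theorem~\ref{exist}(a) always lies in $\S^{n+1}_+$. Note that, unlike in the other two geometries, condition~(\ref{cond}) is not necessary: it fails for balls of radius close to $\pi/2$.

\section{Preliminaries}

\subsection{Polar bodies}\label{polar}

Put $w(x)=\sqrt{1+|x|^2}$ for $x\in\R^{n+1}$. The map $x\mapsto (x-o)/w(x)$ identifies $\R^{n+1}$ with the open hemisphere centered at $-o$. Spherical areas in $\R^{n+1}$ will refer to this chart.

Let $P$ be a convex body around $o$. In the chart its polar body $\{y:\la y,p\ra\leq0\text{ for all }p\in P\}$ is
$$K=\{x:\la x,\theta\ra\leq\cot\rho(\theta)\text{ for all }\theta\in S\}.$$
A point $x\in K$ represents an outer normal to $P$ at $p(\theta)$ exactly when $\la x,\theta\ra=\cot\rho(\theta)$. Thus the support function of $K$ is $h_K=\cot\rho$, and the cone over $P$ is the epigraph of $h_K$. We get a bijection between convex bodies around $o$ and \emph{convex bodies} in $\R^{n+1}$, that is, compact convex sets with non-empty interior. Moreover,
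$$P\subset\S^{n+1}_+\quad\Longleftrightarrow\quad h_K>0.$$

Almost every $x\in\partial K$ is \emph{regular}: it has a unique Euclidean outer unit normal $\theta_K(x)$. Let $\sigma_K$ be the image of the spherical area of $\partial K$ under $x\mapsto(x,\theta_K(x))\in\R^{n+1}\times S$, and let $\mu_K$ be the projection of $\sigma_K$ to $S$. By the above, \emph{$\mu_K$ is the curvature measure of $P$.} From now on we work only with $K$.

Comparing the spherical and the Euclidean area elements of a hyperplane, we find
\begin{equation}\label{sigma}
d\sigma_K=\sqrt{1+\la x,\theta\ra^2}\;w(x)^{-n-1}\,d\Theta_n(K,\cdot),
\end{equation}
where $\Theta_n$ is the Euclidean support measure of top order. It is defined for all non-empty compact convex sets and is weakly continuous in the Hausdorff metric~\cite[Section 4.2]{Sch}. We use~(\ref{sigma}) to extend $\sigma_K$ and $\mu_K$ continuously to all such sets. If $\dim K=n$, then both sides of $K$ are counted and $\mu_K$ consists of two antipodal atoms. If $\dim K<n$, then $\mu_K=0$. For a convex body, $\mu_K$ has the same null sets as the Euclidean surface area measure, so it is not concentrated on a great subsphere.

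Put $A(K)=\mu_K(S)$. The spherical Crofton formula~\cite{San} says that
\begin{equation}\label{crofton}
A(K)=|S|\cdot{\rm Prob}(\text{a uniformly random great circle meets }K).
\end{equation}
If $K\subsetneq L$ and $L$ is a convex body, then a non-empty open set of lines meets $L$ and misses $K$. This gives

\begin{lm}\label{area}
If $K\subsetneq L$ are compact convex sets and $L$ is a convex body, then $A(K)<A(L)<|S|$.
\end{lm}

\subsection{The hyperbolic metric}

We equip $\R^{n+1}$ with the hyperbolic metric $g=|dx|^2-dw^2$ of the hyperboloid $\{(x,w(x))\}$. The spherical metric of the chart is $w^{-2}g$. Gradients, Hessians, norms of tensors, $d\vol$ and $d\area$ always refer to $g$, while $\la x,\theta\ra$ and $|x|$ keep their Euclidean meaning. The distance from the origin is $r=\arsinh|x|$, and $w=\cosh r$. The function
$$\tau_\theta(x)=\arsinh\la x,\theta\ra$$
is the signed distance to the hyperplane $\theta^\perp$. Both $w$ and $\sinh\tau_\theta$ are linear functions on the hyperboloid, whence
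\begin{equation}\label{hess}
\nabla^2w=wg,\qquad \nabla^2\tau_\theta=\tanh\tau_\theta\,(g-d\tau_\theta^2).
\end{equation}
In particular, $\tau_\theta$ is convex where it is positive. Our basic measure is
$$dm=w^{-n}d\vol=w^{-n-1}dx=\tanh^n r\,dr\,d\xi,\qquad \xi=x/|x|.$$

\subsection{The functional}

For a continuous function $t\in C(S)$ put
$$K(t)=\{x:\tau_\theta(x)\leq t(\theta)\text{ for all }\theta\in S\},\qquad F(t)=m(K(t)).$$
The set $U$ of those $t$ for which $K(t)$ is a convex body is open in $C(S)$, and $K(t)$ depends continuously on $t\in U$, see~\cite[Section 7.5]{Sch}. For a compact convex set $K$ put $t_K=\arsinh h_K$. Then $K(t_K)=K$ and $t_{K(t)}\leq t$.

At each $x\in\partial K(t)$ the equality $\tau_\theta(x)=t(\theta)$ holds for some $\theta$, and any such $\theta$ is an outer normal at $x$. So at a regular point it holds for $\theta_{K(t)}(x)$ and for no other $\theta$.

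The next lemma is a weighted form of Alexandrov's variational lemma.

\begin{lm}\label{firstder}
For $t\in U$ and $u\in C(S)$ we have
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F(t+\varepsilon u)=\int_S u\,d\mu_{K(t)}.$$
\end{lm}

\begin{proof}
Let $z$ be an interior point of $K(t)$. The Euclidean radial function $R_\varepsilon$ of $K(t+\varepsilon u)$ with respect to $z$ satisfies
$$\frac1{R_\varepsilon(\xi)}=\max_{\theta\in S}\frac{\la\xi,\theta\ra}{\sinh(t(\theta)+\varepsilon u(\theta))-\la z,\theta\ra}.$$
It is Lipschitz in $\varepsilon$, uniformly in $\xi$. For $\varepsilon=0$ and almost every $\xi$ the maximum is attained at a single $\theta$, and then $\partial_\varepsilon R_\varepsilon(\xi)=u(\theta)\cosh t(\theta)/\la\xi,\theta\ra$. So the boundary has Euclidean normal speed $u\cosh t$ almost everywhere. The claim follows from dominated convergence and~(\ref{sigma}).
\end{proof}

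\subsection{Smoothing}\label{smoothing}

In order to take second derivatives we approximate $F$. Fix a compact set $T\subset C(S)$ of \emph{positive} functions, and numbers $a,R>0$ such that $4a\leq t\leq R-1$ for all $t\in T$. Choose a smooth convex function $\chi$ on $\R$ that is constant on $(-\infty,a]$ and is the identity on $[3a,\infty)$. Put $f_\theta=\chi\circ\tau_\theta$. Since $0\leq\chi'\leq1$, it follows from~(\ref{hess}) that
\begin{equation}\label{conv}
|\nabla f_\theta|\leq1,\qquad \nabla^2f_\theta(X,X)\geq\tanh a\;|X\wedge\nabla f_\theta|^2
\end{equation}
for every tangent vector $X$. For $t\in T$ the body $K(t)$ is the set where $\max_\theta(f_\theta-t(\theta))\leq0$. It is here that we use the hemisphere assumption.

For an integer $j\geq1$ define
$$\Psi_{j,t}(x)=\frac1j\log\left(\frac1{|S|}\int_Se^{j(f_\theta(x)-t(\theta))}d\theta\right),\qquad K_j(t)=\{\Psi_{j,t}\leq0\},\qquad F_j(t)=m(K_j(t)).$$
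We often write just $\Psi$. By $\E_x$ we denote the mean with respect to the probability measure on $S$ with density proportional to $e^{j(f_\theta(x)-t(\theta))}$. For example, $\nabla\Psi(x)=\E_x\nabla f_\theta(x)$.

The function $\Psi$ is smooth and $g$-convex. It does not exceed $\max_\theta(f_\theta-t(\theta))$, and tends to this maximum as $j\to\infty$, locally uniformly in $x$ and uniformly in $t\in T$. Thus, for large $j$ the set $K_j(t)$ contains the ball $\{r\leq4a\}$ and lies in the ball $\{r<R\}$. We consider only such $j$. From $\Psi(0)\leq-a$ and convexity we get
\begin{equation}\label{grad}
a/R\leq\partial_r\Psi\leq|\nabla\Psi|\leq1\quad\text{on }\partial K_j(t).
\end{equation}
So $\partial K_j(t)$ is a smooth radial graph, with a Lipschitz constant independent of $j$ and $t$. Also, $F_j$ is smooth near $t$ on every finite-dimensional affine subspace through $t$.

Define a measure $\sigma_{j,t}$ on $\R^{n+1}\times S$ by
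$$\int\psi\,d\sigma_{j,t}=\int_{\partial K_j(t)}\E_x\psi(x,\cdot)\,\frac{w^{-n}}{|\nabla\Psi|}\,d\area.$$
When $t$ moves with velocity $u$, the boundary of $K_j(t)$ has normal speed $\E_xu/|\nabla\Psi|$. Hence
\begin{equation}\label{derj}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F_j(t+\varepsilon u)=\int u\,d\sigma_{j,t}.
\end{equation}

\begin{lm}\label{weak}
If $t_j\to t$ in $T$, then $\sigma_{j,t_j}\to\sigma_{K(t)}$ weakly.
\end{lm}

\begin{proof}
Let $x_j(\xi)$ and $x(\xi)$ be the boundary points of $K_j(t_j)$ and $K(t)$ in the direction $\xi$. The convex function $\max_\theta(f_\theta-t(\theta))$ has a single zero on each ray from the origin, so $x_j(\xi)\to x(\xi)$. In polar coordinates
$$\frac{w^{-n}}{|\nabla\Psi|}\,d\area=\frac{\tanh^nr}{\partial_r\Psi}\,d\xi.$$
For almost every $\xi$ the point $x=x(\xi)$ is regular. Then $\theta\mapsto f_\theta(x)-t(\theta)$ has its only maximum at $\theta_0=\theta_{K(t)}(x)$, and the probability measures defining $\E_{x_j}$ converge to the Dirac mass at $\theta_0$. In particular, $\nabla\Psi_{j,t_j}(x_j)$ tends to $\nabla\tau_{\theta_0}(x)$, which is the $g$-unit normal of $\partial K(t)$. So the density above tends to $\tanh^nr/\partial_r\tau_{\theta_0}$, the density of the spherical area $w^{-n}d\area$ of $\partial K(t)$. By~(\ref{grad}) the convergence is dominated.
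\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Outline of the proof}

Denote by $\ddot F_j(t;u)$ the second derivative of $F_j(t+\varepsilon u)$ at $\varepsilon=0$. The proof rests on three lemmas.

\begin{lm}\label{infrig}
In the setting of Section~\ref{smoothing} there are $c,C>0$ such that for all large $j$, all $t\in T$ and all $u\in C(S)$
$$\ddot F_j(t;u)\leq C\left(\int\frac uw\,d\sigma_{j,t}\right)^2-c\int u^2\,d\sigma_{j,t}.$$
\end{lm}

\begin{lm}\label{monot}
Let $t\leq t'$ belong to $U$, and let $u\in C(S)$ be non-negative. If $t=t'$ on $\{u>0\}$, then $\int u\,d\mu_{K(t)}\leq\int u\,d\mu_{K(t')}$.
\end{lm}

\begin{lm}\label{compar}
Let $K,L$ be convex bodies with $\mu_K=\mu_L$. If $t_L\leq t_K$ almost everywhere with respect to this measure, then $K=L$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $K\neq L$ are convex bodies with $t_K,t_L>0$ and $\mu_K=\mu_L=\mu$. Put
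$$u_1=\max(t_L-t_K,0),\qquad u_2=\max(t_K-t_L,0).$$
Then $u_1u_2=0$, and by Lemma~\ref{compar} both integrals $\int u_i\,d\mu$ are positive. For $q$ in the square $[0,1]^2$ define
$$t_q=\min(t_K,t_L)+q_1u_1+q_2u_2,\qquad Z_i(q)=\int u_i\,d\mu_{K(t_q)}-\int u_i\,d\mu.$$
The functions $t_q$ form a compact set $T$ of positive functions. We have $t_{(1,0)}=t_L$ and $t_{(0,1)}=t_K$, so the continuous vector field $Z=(Z_1,Z_2)$ vanishes at these two corners. By Lemma~\ref{monot}, $Z_1$ is non-decreasing in $q_2$ and $Z_2$ is non-decreasing in $q_1$. Therefore
\begin{gather*}
Z_1(0,q_2)\leq Z_1(0,1)=0=Z_1(1,0)\leq Z_1(1,q_2),\\
Z_2(q_1,0)\leq Z_2(1,0)=0=Z_2(0,1)\leq Z_2(q_1,1).
\end{gather*}
In other words, the outward component of $Z$ is non-negative on all four sides.

Let $H_j(q)=F_j(t_q)-\int t_q\,d\mu$. By~(\ref{derj}), Lemma~\ref{weak} and the compactness of the square, the gradients $DH_j$ converge to $Z$ uniformly. Choose $\eta_j\to0$ with $\eta_j>\max|DH_j-Z|$. The function
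$$H_j(q)+\eta_j\left((q_1-\tfrac12)^2+(q_2-\tfrac12)^2\right)$$
has a positive outward derivative on each closed side. So it attains its minimum at an interior point $q^j$. There we have
\begin{equation}\label{min}
|DH_j(q^j)|\leq 2\eta_j,\qquad D^2H_j(q^j)\geq-2\eta_j\,{\rm Id}.
\end{equation}

Pass to a subsequence with $q^j\to q$, and put $\sigma=\sigma_{K(t_q)}$. Then $Z(q)=0$, so $\int u_i\,d\sigma>0$ for $i=1,2$. Hence there is $\lambda>0$ such that $u=u_1-\lambda u_2$ satisfies $\int (u/w)\,d\sigma=0$. Since $u_1u_2=0$, we also have $\int u^2d\sigma>0$. Lemmas~\ref{infrig} and~\ref{weak} now give
$$\limsup_{j\to\infty}\ddot F_j(t_{q^j};u)\leq-c\int u^2d\sigma<0.$$
But $\ddot F_j(t_{q^j};u)\geq-2\eta_j(1+\lambda^2)$ by~(\ref{min}). This is a contradiction.
\end{proof}

\subsection{Infinitesimal rigidity}

Throughout this subsection $\Omega=K_j(t)$ with $t\in T$, and $\nu=\nabla\Psi/|\nabla\Psi|$ is its outer unit normal. The positive constants $c,C$ may change from line to line, and depend only on $n$, $a$ and $R$.

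\subsubsection{The strain of a gradient field}

For a function $\varphi$ smooth on $\Omega$ up to the boundary put
\begin{equation}\label{strain}
X=\nabla\varphi,\qquad\alpha=\frac{dw(X)}w,\qquad B=\nabla X-\alpha\,{\rm Id}.
\end{equation}
The symmetric endomorphism $B$ is the strain of $X$ in the spherical metric $w^{-2}g$. Its trace satisfies
\begin{equation}\label{div}
\dv(w^{-n-1}X)=w^{-n-1}\tr B.
\end{equation}
By $X^\top$ we denote the component of $X$ tangent to $\partial\Omega$, and by $\|\cdot\|_\Omega$, $\|\cdot\|_{\partial\Omega}$ the $L^2$-norms.

\begin{lm}\label{korn}
We have $\|X\|_{\partial\Omega}\leq C\left(\|B\|_\Omega+\|X^\top\|_{\partial\Omega}\right)$.
\end{lm}

\begin{proof}
By~(\ref{grad}), a radial map takes $\Omega$ to the unit ball with a uniform bi-Lipschitz constant. So the trace inequality on $\Omega$, and the Poincar\'e inequalities on $\Omega$ and on the connected manifold $\partial\Omega$, hold with uniform constants. Add a constant to $\varphi$ so that its mean over $\partial\Omega$ is zero. Since $|\nabla X|\leq|B|+C|X|$, these inequalities give
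\begin{equation}\label{three}
\|X\|_{\partial\Omega}\leq C(\|X\|_\Omega+\|B\|_\Omega),\qquad
\|\varphi\|_{\partial\Omega}\leq C\|X^\top\|_{\partial\Omega},\qquad
\|\varphi\|_\Omega\leq C\|X\|_\Omega.
\end{equation}
Multiplying~(\ref{div}) by $\varphi$ and integrating by parts, we obtain
$$\int_\Omega|X|^2w^{-n-1}d\vol=\int_{\partial\Omega}\varphi\,g(X,\nu)\,w^{-n-1}d\area-\int_\Omega\varphi\,\tr B\;w^{-n-1}d\vol.$$
As $1\leq w\leq\cosh R$, this and~(\ref{three}) imply
$$\|X\|_\Omega^2\leq C\|X^\top\|_{\partial\Omega}(\|X\|_\Omega+\|B\|_\Omega)+C\|X\|_\Omega\|B\|_\Omega.$$
Thus $\|X\|_\Omega\leq C(\|B\|_\Omega+\|X^\top\|_{\partial\Omega})$. It remains to apply the first inequality of~(\ref{three}).
\end{proof}

\subsubsection{The Hessian as an integral of Lorentzian forms}

\begin{lm}\label{secder}
Let $u\in C(S)$, and let $X$, $B$ be as in~(\ref{strain}). Suppose that $d\Psi(X)=\E_xu$ at every $x\in\partial\Omega$. Then
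\begin{equation}\label{key}
\ddot F_j(t;u)=\int_\Omega\left((\tr B)^2-|B|^2\right)dm-\int\left(\nabla^2f_\theta(X,X)+j\,(df_\theta(X)-u)^2\right)d\sigma_{j,t}.
\end{equation}
\end{lm}

\begin{proof}
Extend $X$ smoothly to a neighborhood of $\Omega$ and put $\Phi_\varepsilon(x)=\exp_x(\varepsilon X)$. Let $J_\varepsilon$ be the Jacobian of $\Phi_\varepsilon$ with respect to $m$. For small $\varepsilon$
$$F_j(t+\varepsilon u)=\int_{\Omega_\varepsilon}J_\varepsilon\,dm,\qquad\text{where}\quad\Omega_\varepsilon=\{\Psi_{j,t+\varepsilon u}\circ\Phi_\varepsilon\leq0\}.$$

First we expand the integrand. In frames parallel along the geodesics $\varepsilon\mapsto\Phi_\varepsilon(x)$, the Jacobi equation in curvature $-1$ gives
$$d\Phi_\varepsilon={\rm Id}+\varepsilon\nabla X+\frac{\varepsilon^2}2\left(|X|^2\,{\rm Id}-X\otimes X\right)+O(\varepsilon^3).$$
Using the symmetry of $\nabla X$ and~(\ref{hess}), we get
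\begin{align*}
\log\det d\Phi_\varepsilon&=\varepsilon\dv X+\frac{\varepsilon^2}2\left(n|X|^2-|\nabla X|^2\right)+O(\varepsilon^3),\\
\log\frac{w\circ\Phi_\varepsilon}w&=\varepsilon\alpha+\frac{\varepsilon^2}2\left(|X|^2-\alpha^2\right)+O(\varepsilon^3).
\end{align*}
The first line minus $n$ times the second is $\log J_\varepsilon$, and the terms with $|X|^2$ cancel. We have $\dv X-n\alpha=\tr B+\alpha$ and $|\nabla X|^2=|B|^2+2\alpha\tr B+(n+1)\alpha^2$. Therefore at $\varepsilon=0$
$$\partial_\varepsilon^2J_\varepsilon=(\dv X-n\alpha)^2+n\alpha^2-|\nabla X|^2=(\tr B)^2-|B|^2.$$

Now we expand the domain. Take $x\in\partial\Omega$. The first derivative of $\Psi_{j,t+\varepsilon u}(\Phi_\varepsilon(x))$ at $\varepsilon=0$ is $\E_x(df_\theta(X)-u)$, which is zero by assumption. The second derivative is then
$$N(x)=\E_x\left(\nabla^2f_\theta(X,X)+j\,(df_\theta(X)-u)^2\right).$$
So $\partial\Omega_\varepsilon$ is obtained from $\partial\Omega$ by the inward displacement $\varepsilon^2N/(2|\nabla\Psi|)+O(\varepsilon^3)$. This contributes $-\int_{\partial\Omega}Nw^{-n}|\nabla\Psi|^{-1}d\area$ to $\ddot F_j(t;u)$, which is the last term of~(\ref{key}).
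\end{proof}

\begin{proof}[Proof of Lemma~\ref{infrig}]
Define a number $b$ by
$$b\int_\Omega w^{-n-1}d\vol=\int\frac uw\,d\sigma_{j,t}.$$
This is the compatibility condition for the Neumann problem
$$\dv(w^{-n-1}\nabla\varphi)=b\,w^{-n-1}\ \text{ in }\Omega,\qquad\partial_\nu\varphi=\frac{\E_xu}{|\nabla\Psi|}\ \text{ on }\partial\Omega.$$
The domain and the data are smooth, so there is a smooth solution $\varphi$. The field $X=\nabla\varphi$ satisfies the assumption of Lemma~\ref{secder}, and $\tr B=b$ by~(\ref{div}).

By~(\ref{conv}), Jensen's inequality and~(\ref{grad}), on $\partial\Omega$ we have
$$\E_x\nabla^2f_\theta(X,X)\geq\tanh a\,|X\wedge\nabla\Psi|^2\geq c\,|X^\top|^2.$$
Hence~(\ref{key}) implies
$$\ddot F_j(t;u)\leq Cb^2-cD,\qquad\text{where}\quad D=\|B\|_\Omega^2+\|X^\top\|_{\partial\Omega}^2+\int(df_\theta(X)-u)^2d\sigma_{j,t}.$$
On the other hand, $|df_\theta(X)|\leq|X|$. So by~(\ref{grad}) and Lemma~\ref{korn}
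$$\int u^2d\sigma_{j,t}\leq2\int(df_\theta(X)-u)^2d\sigma_{j,t}+C\|X\|^2_{\partial\Omega}\leq CD.$$
Finally, $|b|\leq C\left|\int(u/w)\,d\sigma_{j,t}\right|$, because $\Omega$ contains the ball $\{r\leq4a\}$.
\end{proof}

\subsection{Monotonicity}

\begin{proof}[Proof of Lemma~\ref{monot}]
Let $x$ be a regular point of $\partial K(t)$ whose normal $\theta$ satisfies $u(\theta)>0$. Then $x\in K(t')$ and $\tau_\theta(x)=t(\theta)=t'(\theta)$. So $x$ lies on $\partial K(t')$, with the same normal. The two sides of the inequality are the integrals of $u$, evaluated at the normal, over the two boundaries with respect to the spherical area. We have shown that the first integrand is positive only at common points, where it equals the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compar}]
Suppose that there is $y\in L\setminus K$. The segments from $y$ to the interior points of $K$ cross $\partial K$ in a set of positive area. Every outer normal $\theta$ at a point of this set satisfies $h_K(\theta)<\la y,\theta\ra\leq h_L(\theta)$, contrary to the assumption. Thus $L\subset K$. Since $A(L)=A(K)$, Lemma~\ref{area} gives $L=K$.
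\end{proof}

\section{Proof of Theorem~\ref{exist}}

\subsection{Outline of the proof}

We treat both parts together. In case (a) let $G$ be trivial, and in case (b) replace $G$ by its closure. In both cases every open hemisphere of $S$ has positive $\mu$-measure. In case (a) this is a part of~(\ref{cond}). In case (b) it holds because $\int\theta\,d\mu=0$ and $\mu$ is not concentrated on a great subsphere.

Let $\mathcal K$ be the set of $G$-invariant compact convex sets $K\subset\R^{n+1}$ with $A(K)=\mu(S)$. It is closed in the Hausdorff metric. It contains the ball $\{r\leq s_\mu\}$, where $|S|\tanh^ns_\mu=\mu(S)$. Consider the continuous functional
$$H(K)=m(K)-\int t_K\,d\mu.$$

\begin{lm}\label{proper}
On $\mathcal K$ we have $H(K)\to-\infty$ as $\max_Kr\to\infty$.
\end{lm}

\begin{lm}\label{nondeg}
Every maximizer of $H$ on $\mathcal K$ is a convex body.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{exist}]
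By the two lemmas and the Blaschke selection theorem, $H$ attains its maximum on $\mathcal K$ at a convex body $K$. For $t\in U$ put $\tilde H(t)=F(t)-\int t\,d\mu$. Then $\tilde H(t)\leq H(K(t))$ and $\tilde H(t_K)=H(K)$.

By Lemma~\ref{firstder}, the function $s\mapsto\tilde H(t_K+s)$ has derivative $A(K(t_K+s))-\mu(S)$. This derivative vanishes at $s=0$ and is strictly increasing by Lemma~\ref{area}. So the function has a minimum at $s=0$.

Take a $G$-invariant $u\in C(S)$. By the same strict monotonicity and by continuity, for small $\varepsilon$ there are numbers $s_\varepsilon\to0$ with $K(t_K+\varepsilon u+s_\varepsilon)\in\mathcal K$. Then
\begin{align*}
0&\geq\tilde H(t_K+\varepsilon u+s_\varepsilon)-\tilde H(t_K)\\
&\geq\tilde H(t_K+\varepsilon u+s_\varepsilon)-\tilde H(t_K+s_\varepsilon)=\varepsilon\left(\int u\,d\mu_K-\int u\,d\mu\right)+o(\varepsilon).
\end{align*}
As $\varepsilon$ may have either sign, the two integrals agree. Both measures are $G$-invariant, so $\mu_K=\mu$. In case (b) the Euclidean centroid of $K$ is fixed by $G$. Hence it is the origin, and $h_K>0$.
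\end{proof}

\subsection{Properness}

\begin{proof}[Proof of Lemma~\ref{proper}]
Take $K\in\mathcal K$ and put $t=t_K$, $r_0=\min_Kr$, $r_1=\max_Kr$. Then $-r_0\leq t\leq r_1$. Let $s_0\geq0$ be an upper bound for $\min t$. By Lemma~\ref{area} we can always take $s_0=s_\mu$.

\textit{Case (a).} We use a uniform version of~(\ref{cond}), in the spirit of~\cite{Ber, BC}: there is $\delta\in(0,1)$ such that for non-empty compact sets $\omega,D\subset S$
\begin{equation}\label{unif}
\la\theta,\xi\ra\leq\delta\ \text{ on }\omega\times D\quad\Longrightarrow\quad\mu(S\setminus\omega)\geq|D|+\delta.
\end{equation}
Indeed, otherwise take counterexamples with $\delta\to0$ and pass to Hausdorff limits $\omega$ and $D$. The measure of a compact set is upper semicontinuous, so $\mu(S\setminus\omega)\leq|D|$. Also $\la\theta,\xi\ra\leq0$ on $\omega\times D$. Then the closed convex hull of $\omega$ violates~(\ref{cond}).

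For $0<s\leq r_1$ let $D_s\subset S$ be the closed $\delta/2$-neighborhood of $\{x/|x|:x\in K,\ r(x)\geq s\}$. Clearly,
\begin{equation}\label{mass}
m(K)\leq\int_{r_0}^{r_1}|D_s|\,ds.
\end{equation}
Put $\ell=\log(2/\delta)$ and take $s\in[s_0,r_1-\ell]$. If $t(\theta)\leq s$ and $\xi\in D_{s+\ell}$, then $\la\theta,\xi\ra\leq\sinh s/\sinh(s+\ell)+\delta/2\leq\delta$. By~(\ref{unif}),
\begin{equation}\label{level}
\mu(t>s)\geq|D_{s+\ell}|+\delta.
\end{equation}

Next, there is $s_1>0$, depending only on $n$ and $\delta$, such that
\begin{equation}\label{far}
r_0\geq s_1\quad\Longrightarrow\quad\mu(S)=A(K)\leq2|D_{r_0}|+\delta.
\end{equation}
To see this, regard $S$ as the equator bounding our chart. Choose $\eta>0$ so that the great circles lying in the $\eta$-neighborhood of $S$ have probability at most $\delta/|S|$. A point $x\in K$ is at spherical distance at most $\arcsin(1/\cosh r_0)$ from $x/|x|$. So for large $r_0$ any other great circle that meets $K$ crosses $S$ at a point of $D_{r_0}$. This event has probability at most $2|D_{r_0}|/|S|$, and~(\ref{far}) follows from~(\ref{crofton}).

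Now write
$$\int t\,d\mu=\int_0^{r_1}\gamma(s)\,ds,\qquad\gamma(s)=\mu(t>s)-\mu(t<-s).$$
For $\max(s_0,r_0)\leq s\leq r_1-\ell$ the second term of $\gamma$ vanishes, so $\gamma(s)\geq|D_{s+\ell}|+\delta$. If $r_0\geq s_1$ and $s_0\leq s\leq r_0-\ell$, then $D_{s+\ell}=D_{r_0}$, and~(\ref{level}) and~(\ref{far}) give $\gamma(s)\geq2\mu(t>s)-\mu(S)\geq\delta$. The remaining values of $s$ have total length at most $s_0+s_1+2\ell$, and for them $\gamma\geq-|S|$. Together with~(\ref{mass}) this yields
\begin{equation}\label{coerc}
H(K)\leq C(n,\delta,s_0)-\delta r_1.
\end{equation}

\textit{Case (b).} The centroid of $K$, taken in its affine hull, is the origin. Hence $t\geq0$ and $-K\subset(n+1)K$, see~\cite[Section 2.3]{Sch}. It follows that $K$ lies in a slab $|\la x,\theta\ra|\leq(n+1)\sinh s_0$. The function $w^{-n-1}$ is integrable over such a slab, so $m(K)$ is bounded on $\mathcal K$.

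By compactness there is $\delta>0$ such that $\mu\{\theta:\la\xi,\theta\ra>\delta\}\geq\delta$ for all $\xi\in S$. Taking for $\xi$ the direction of a farthest point of $K$, we get $\int t\,d\mu\geq\delta\arsinh(\delta\sinh r_1)$, which tends to infinity.
\end{proof}

\subsection{Non-degeneracy of the maximizer}

\begin{proof}[Proof of Lemma~\ref{nondeg}]
Let $K\in\mathcal K$ have empty interior. Since $A(K)>0$, it has dimension $n$, and $\mu_K$ is concentrated on its two normals $\pm\theta_0$. The function $u=(1+\la\theta,\theta_0\ra^2)/2$ is positive and $G$-invariant. As $\mu$ is not concentrated on $\pm\theta_0$,
$$\int u\,d\mu<\mu(S)=\int u\,d\mu_K.$$
The convex bodies $K_\varepsilon=K(t_K+\varepsilon u)$ decrease to $K$ as $\varepsilon\searrow0$. By Lemma~\ref{firstder} and the weak continuity of $\mu_K$, we have $m(K_\varepsilon)=\varepsilon\mu(S)+o(\varepsilon)$.

Since $A(K_\varepsilon)>\mu(S)$, a Euclidean homothety centered at the centroid of $K$, with some ratio $\lambda_\varepsilon<1$, takes $K_\varepsilon$ to a set $K'_\varepsilon\in\mathcal K$. A homothety with the same center and ratio less than $1$ strictly decreases $A(K)$, so by continuity $\lambda_\varepsilon\to1$. Therefore $m(K'_\varepsilon)/m(K_\varepsilon)\to1$. From $K'_\varepsilon\subset K_\varepsilon$ we get $t_{K'_\varepsilon}\leq t_K+\varepsilon u$. Thus
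$$H(K'_\varepsilon)-H(K)\geq\varepsilon\left(\mu(S)-\int u\,d\mu\right)+o(\varepsilon),$$
which is positive for small $\varepsilon$. So $K$ is not a maximizer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{near}]
The proof of~(\ref{unif}) uses only~(\ref{cond}), so it applies to $\mu$. After halving $\delta$, it holds for all the measures $\lambda\mu$ with $\lambda<1$ close to $1$, and these satisfy~(\ref{cond}). Let $K_\lambda$ be a maximizer of the functional $H$ associated with $\lambda\mu$. Then $\mu_{K_\lambda}=\lambda\mu$. Comparison with the ball in $\mathcal K$ gives
$$H(K_\lambda)\geq-|S|\int_0^\infty(1-\tanh^nr)\,dr.$$
Suppose that $h_{K_\lambda}$ is not positive. Then~(\ref{coerc}) holds with $s_0=0$, so $K_\lambda$ lies in a ball $\{r\leq R\}$ with $R$ independent of $\lambda$. Hence $\lambda|S|=A(K_\lambda)\leq|S|\tanh^nR$, which is false for $\lambda$ close to $1$. So for such $\lambda$ the spherical body corresponding to $K_\lambda$ lies in $\S^{n+1}_+$. It is unique by Theorem~\ref{main}.
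\end{proof}

\end{document}
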